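\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Om}{\Omega}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eop}{\hspace*{\fill}$\square$}

\title{On the strictness and sharpness of P\'olya's inequality\\
for torsional rigidity: two short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an open set $\Om\subset\R^m$, $m\ge2$, of finite measure, P\'olya's inequality states that
$F(\Om)=T(\Om)\lambda_1(\Om)/|\Om|$ is at most $1$. Here $T$ is the torsional rigidity and
$\lambda_1$ is the first Dirichlet eigenvalue. Van den Berg, Ferone, Nitsch and Trombetti
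strengthened this bound by a remainder term, and proved that the constant $1$ cannot be lowered.
We give short variational proofs of both results. The first follows, with a better constant for
$m\ge3$, from the inequality $\big(\lambda_1(\Om)+\frac14h(\Om)^2\big)T(\Om)\le|\Om|$, where $h$ is
the Cheeger constant. The second follows from Poincar\'e's inequality in a cube, without heat
kernels, potential theory or homogenisation.

\medskip\noindent
{\it AMS subject classifications.} 35P15, 49R05, 35J25.\\
{\it Key words and phrases.} Torsional rigidity, first Dirichlet eigenvalue, Cheeger constant.
\end{abstract}

\section{Introduction}\label{sec1}

Throughout, $m\ge2$, $\Om$ is a non-empty open subset of $\R^m$ whose Lebesgue measure $|\Om|$ is
finite, and $\omega_m$ is the volume of the unit ball. The torsional rigidity and the first
Dirichlet eigenvalue of $\Om$ are
\begin{equation}\label{var}
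T(\Om)=\sup_{w\in H_0^1(\Om)\setminus\{0\}}\frac{\big(\int_\Om w\big)^2}{\int_\Om|Dw|^2},
\qquad
\lambda_1(\Om)=\inf_{z\in H_0^1(\Om)\setminus\{0\}}\frac{\int_\Om|Dz|^2}{\int_\Om z^2}.
\end{equation}
By density, both may be computed over $C_c^\infty(\Om)\setminus\{0\}$. We shall also use the
Cheeger constant, in the form
\begin{equation}\label{cheeger}
h(\Om)=\inf_{f\in C_c^\infty(\Om)\setminus\{0\}}\frac{\int_\Om|Df|}{\int_\Om|f|}.
\end{equation}
P\'olya's inequality \cite{PS} is the bound $F(\Om)\le1$ for the scale invariant quantity
\[
F(\Om)=\frac{T(\Om)\lambda_1(\Om)}{|\Om|}.
\]
Van den Berg, Ferone, Nitsch and Trombetti \cite{BFNT} showed that
\begin{equation}\label{old}
F(\Om)\le1-\frac{2m\,\omega_m^{2/m}}{m+2}\,\frac{T(\Om)}{|\Om|^{1+2/m}},
\end{equation}
and that $F$ nevertheless takes values arbitrarily close to $1$. (Both statements fail for $m=1$.)
Our purpose is to prove these two results in an elementary way, in the following form.

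\begin{theorem}\label{the1}
Every non-empty open set $\Om\subset\R^m$, $m\ge2$, of finite measure satisfies
\begin{equation}\label{new}
\Big(\lambda_1(\Om)+\frac{h(\Om)^2}{4}\Big)T(\Om)\le|\Om|.
\end{equation}
In particular,
\begin{equation}\label{new2}
F(\Om)\le1-\frac{m^2\omega_m^{2/m}}{4}\,\frac{T(\Om)}{|\Om|^{1+2/m}}.
\end{equation}
\end{theorem}

Since $m(m+2)\ge8$, we have $m^2/4\ge 2m/(m+2)$. Thus \eqref{new2} coincides with \eqref{old} if
$m=2$, and is stronger if $m\ge3$. We are not aware of an earlier occurrence of \eqref{new}.

\begin{theorem}[\cite{BFNT}]\label{the2}
Given $m\ge2$ and $\epsilon>0$, there is a bounded, connected, open set $\Om_\epsilon\subset\R^m$
with $F(\Om_\epsilon)\ge1-\epsilon$.
\end{theorem}

\begin{corollary}[\cite{BFNT}]
Among open sets of measure $1$ in $\R^m$, $m\ge2$, the supremum of $F$ equals $1$ and is not
attained.
\end{corollary}
This follows from Theorem \ref{the2}, scaling, and \eqref{new2}, because $T(\Om)>0$.

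Inequality \eqref{new} also gives information on convex sets. If $\Om$ is open, bounded and
convex, then $\lambda_1(\Om)\le\frac{\pi^2}{4}h(\Om)^2$; see Parini \cite{Pa}, and
\cite[Remark 1.1]{Br} for $m\ge3$. Inserting this in \eqref{new} yields
$F(\Om)\le\pi^2/(\pi^2+1)<0.91$, which contains the planar bound $1-\frac1{11560}$ of
\cite{BFNT}. The optimal constant for convex sets is now known to be $\pi^2/12$, by work of Deng
\cite{De} in the plane and of Colbrook in general; see Zhang and Zhou \cite{ZZ}.

We know of three earlier routes to Theorem \ref{the2}. The original one \cite{BFNT} treats a
periodically perforated cube by means of heat kernel bounds, reflected Brownian motion, and
two-sided capacitary estimates for the first eigenvalue of a cell. Henrot, Lucardesi and Philippin
\cite{HLP} use the homogenisation theorem of Cioranescu and Murat \cite{CM}, together with an
$L^\infty$ estimate, to make the ratio of the mean to the maximum of the torsion function tend to
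$1$. This ratio is a lower bound for $F$. The shortest argument is that of van den Berg, Buttazzo
and Pratelli \cite[Appendix]{BBP}, who replace $-\Delta$ by $-\Delta+c$ and let $c\to\infty$. It
rests on the theorem that $-\Delta+c$ is a $\gamma$-limit of Dirichlet Laplacians of open sets
\cite{CM,DM}, and the analysis of the holes is contained in that theorem.

The idea of the present proof is that the effect of a hole never has to be computed. Let $\mu$ be
the first eigenvalue of a unit cell, with a Dirichlet condition on the hole and a Neumann condition
on the faces, and let $\varphi$ be the normalised eigenfunction. For a large block of cells,
$\lambda_1$ is at least $\mu$, while $T/|\Om|$ is asymptotically at least $(\int\varphi)^2/\mu$. The
unknown number $\mu$ cancels in the product. What remains is $(\int\varphi)^2$, and by Poincar\'e's
inequality this is close to $1$ whenever $\mu$ is small. No relation between the size of the holes
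and their number is needed, and all dimensions are treated together. Apart from basic properties
of $H^1$, we use only the theorems of Rellich and Poincar\'e for a cube.

Several ingredients are borrowed. The perforated cubes and the bound $\lambda_1\ge\mu$ come from
\cite{BFNT}, where a logarithmic trial function also appears for $m=2$. The cell eigenfunction,
repeated and cut off near the outer boundary, was used by van den Berg \cite[Lemma 4]{vdB} to bound
$\lambda_1$ from above in a related problem. Here it is inserted in the quotient for $T$ instead.
The proof of Theorem \ref{the1} is a variant of Cheeger's argument \cite{Ch}, with $1-(1-u)^2$ in
place of $u^2$. It replaces the level set analysis and the differential inequalities of
\cite{BFNT} by one application of the Cauchy--Schwarz inequality.

Theorems \ref{the1} and \ref{the2} are proved in Sections \ref{sec2} and \ref{sec3}, which are
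independent of each other.

\section{Proof of Theorem \ref{the1}}\label{sec2}

Let $u\in C_c^\infty(\Om)$ with $\int_\Om u\ne0$. Multiplying $u$ by $\int_\Om u/\int_\Om u^2$ does
not change the first quotient in \eqref{var}, so we may assume that
\[
p:=\int_\Om u=\int_\Om u^2>0.
\]
Put $E=\int_\Om|Du|^2$ and $f=2u-u^2\in C_c^\infty(\Om)$. Then
\[
\int_\Om f=p,\qquad Df=2(1-u)Du,\qquad \int_\Om(1-u)^2=|\Om|-p.
\]
By \eqref{cheeger} and the Cauchy--Schwarz inequality,
\[
h(\Om)\,p\le\int_\Om|Df|\le2\,(|\Om|-p)^{1/2}E^{1/2}.
\]
Moreover $\lambda_1(\Om)\,p\le E$ by \eqref{var}. These two inequalities can be written as
\[
\frac{h(\Om)^2}{4}\,\frac{p^2}{E}\le|\Om|-p,\qquad \lambda_1(\Om)\,\frac{p^2}{E}\le p.
\]
We add them. As the supremum of $p^2/E$ over all such $u$ is $T(\Om)$, we obtain \eqref{new}.

The isoperimetric inequality, in its functional form \cite{FF}, states that
$m\omega_m^{1/m}\|f\|_{L^{m/(m-1)}}\le\int|Df|$ for all $f\in C_c^\infty(\R^m)$. With H\"older's
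inequality this gives $h(\Om)\ge m\omega_m^{1/m}|\Om|^{-1/m}$, and \eqref{new2} follows from
\eqref{new}. \eop

\section{Proof of Theorem \ref{the2}}\label{sec3}

We first consider one cell, and then assemble $N^m$ copies of it.

\subsection{Bounds for a single cell}

Let $C=(0,1)^m$, let $c$ be its centre, and let $K$ be the closed ball with centre $c$ and radius
$\delta\in(0,\frac14)$. Define
\begin{equation}\label{mu}
\mu=\mu(\delta)=\min\Big\{\int_C|Dz|^2:\ z\in H^1(C),\ z=0\text{ a.e. on }K,\ \int_Cz^2=1\Big\}.
\end{equation}
A minimiser $\varphi$ exists by Rellich's theorem, and replacing it by $|\varphi|$ we may take
$\varphi\ge0$. Since no constant is admissible, $\mu>0$.

\begin{lemma}\label{lem1}
We have $\big(\int_C\varphi\big)^2\ge1-\mu/\pi^2$, and $\mu(\delta)\to0$ as $\delta\downarrow0$.
\end{lemma}

\noindent{\it Proof.}
The first positive Neumann eigenvalue of $C$ is $\pi^2$, so Poincar\'e's inequality gives
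\[
1-\Big(\int_C\varphi\Big)^2=\int_C\Big(\varphi-\int_C\varphi\Big)^2
\le\frac1{\pi^2}\int_C|D\varphi|^2=\frac{\mu}{\pi^2}.
\]
Next, $g(x)=\max\{0,\log(|x-c|/\delta)\}$ is Lipschitz and vanishes on $K$. Since $m\ge2$,
\[
\int_C|Dg|^2\le m\omega_m\int_\delta^{\sqrt m}r^{m-3}\,dr
\le m^{m/2}\omega_m\log\frac{\sqrt m}{\delta}.
\]
The set $\{x\in C:|x-c|>\frac14\}$ has measure at least $\frac12$, so
$\int_Cg^2\ge\frac12\big(\log\frac1{4\delta}\big)^2$. Testing \eqref{mu} with $g/\|g\|_{L^2(C)}$
shows that $\mu(\delta)=O(1/|\log\delta|)$. \eop

\subsection{The perforated cube}

Fix $\delta$ so small that $\mu<\pi^2\epsilon$. For an integer $N\ge3$ let
\[
Q_N=(0,N)^m,\qquad \Om_N=Q_N\setminus\bigcup_{k\in\Z^m}(K+k).
\]
This is an open cube from which finitely many disjoint closed balls in its interior have been
removed. It is a bounded Lipschitz open set, it is connected because $m\ge2$, and
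$|\Om_N|\le N^m$. We call the $N^m$ cubes $C+k\subset Q_N$, $k\in\Z^m$, its cells.

If $z\in C_c^\infty(\Om_N)$ is extended by zero, then \eqref{mu} gives $\int|Dz|^2\ge\mu\int z^2$ on
each cell. Summing over the cells, we find that
\begin{equation}\label{lam}
\lambda_1(\Om_N)\ge\mu.
\end{equation}

To bound $T(\Om_N)$, we extend $\varphi$ by even reflection in the faces of the cells, that is, we
put
\[
\Phi(x)=\varphi\big(\dist(x_1,2\Z),\dots,\dist(x_m,2\Z)\big).
\]
Then $\Phi\in H^1(Q_N)$. On each cell $\Phi$ is an isometric copy of $\varphi$, and it vanishes on
the ball in that cell. Let
\[
w=\chi\Phi,\qquad \chi(x)=\min\{1,\dist(x,\partial Q_N)\}.
\]
The trace of $w$ on $\partial\Om_N$ is zero, so $w\in H_0^1(\Om_N)$. On the $(N-2)^m$ cells which do
not touch $\partial Q_N$ we have $w=\Phi$. There are at most $2mN^{m-1}$ other cells. On each of them
$|Dw|\le|D\Phi|+\Phi$, so that the $L^2$ norm of $Dw$ there is at most $\mu^{1/2}+1$. As $w\ge0$, it
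follows that
\begin{equation}\label{test}
\int_{\Om_N}w\ge(N-2)^m\int_C\varphi,\qquad
\int_{\Om_N}|Dw|^2\le N^m\mu+2mN^{m-1}(\mu^{1/2}+1)^2.
\end{equation}
By \eqref{var}, \eqref{lam}, \eqref{test} and Lemma \ref{lem1},
\[
F(\Om_N)\ge\frac{\mu}{N^m}\,\frac{\big(\int_{\Om_N}w\big)^2}{\int_{\Om_N}|Dw|^2}
\ge\frac{(1-2/N)^{2m}}{1+2m(1+\mu^{-1/2})^2/N}\,\Big(1-\frac{\mu}{\pi^2}\Big).
\]
The number $\mu>0$ does not depend on $N$, so the right-hand side tends to
$1-\mu/\pi^2>1-\epsilon$ as $N\to\infty$. Hence $\Om_\epsilon=\Om_N$ has the required properties for
all large $N$. \eop

\end{document}
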